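\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\QD}{Q_{\mathcal D}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}

\begin{document}

\begin{center}
{\Large\bf Spherical and Hyperbolic Apollonian Packings:}\\[3pt]
{\Large\bf A Short Proof of the Reduction Theory}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[\baselineskip]
{\bf ABSTRACT}
\end{center}

An integral Apollonian packing in Euclidean, spherical or hyperbolic
geometry determines an orbit of the Apollonian group on the integer
solutions of $2(a^2+b^2+c^2+d^2)-(a+b+c+d)^2=k$, with $k=0$, $-4$ or $4$.
Eriksson and Lagarias proved that, for every $k$, all but finitely many
orbits contain a root quadruple, which is then the only reduced quadruple
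in its orbit. This paper gives a short proof. Uniqueness comes from
showing that the quadruples reachable from a root quadruple by increasing
steps form an invariant set. Finiteness comes from a one-line inequality,
which also improves the bound on the squared height of an exceptional
quadruple from $2k^2$ to the sharp value $k$. We then derive their class
number formula, for $k$ of either parity, and prove their congruence
restrictions without a computer.

\section{Introduction}

Four mutually tangent circles with six distinct points of contact form a
Descartes configuration. Any one of them can be exchanged for the second
circle tangent to the other three, and repeated exchanges generate an
Apollonian circle packing. Suitably defined, the curvatures of a Descartes
configuration satisfy
\begin{equation}\label{form}
\QD(a,b,c,d):=2(a^2+b^2+c^2+d^2)-(a+b+c+d)^2=k,
\end{equation}
where $k=0$ in the Euclidean plane, $k=-4$ on the sphere and $k=4$ in the
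hyperbolic plane; see \cite{LMW}. The exchanges act linearly on the
curvatures and generate the {\em Apollonian group} $\sA$.

Graham et al.\ \cite{GLMWY} classified the integer orbits of $\sA$ for
$k=0$, and Eriksson and Lagarias \cite{EL} did so for arbitrary $k$. Call
a quadruple {\em reduced} if no exchange lowers $|a|+|b|+|c|+|d|$. The
main result of \cite{EL}, Theorems 3.1--3.4 there, divides the nonzero
reduced quadruples into {\em root} and {\em exceptional} quadruples. A
root quadruple is the only reduced element of its orbit. Exceptional
quadruples occur only for $k>0$, and are finite in number for each $k$.
The proof of uniqueness in \cite{EL} carries three assertions through an
induction on word length, checking the generators in turn in both the base
case and the induction step. The proof of finiteness goes through three
sign patterns, with subcases. The aim of this paper is to replace each of
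these by a few lines.

In \S2 we prove the reduction theory; our Theorems 2.1--2.5 contain
Theorems 3.1--3.5 of \cite{EL}, in the same order. For uniqueness we
consider only those quadruples that can be reached from a root quadruple
by raising coordinates. They inherit the inequalities we need from the
root quadruple, and this shows at once that they fill the orbit. For
finiteness we observe that the coordinate sum of an exceptional quadruple
is no larger than one of its coordinates in absolute value, so that the
positive term in \eqref{form} dominates.

The uniqueness argument has several precedents. The principle that a path
which starts uphill must continue uphill is Conway's climbing lemma for
binary forms \cite[Lecture 1]{Co}, and Stange \cite{St} relates Conway's
picture to Apollonian packings. Our key inequality, that any two
coordinates have nonnegative sum, is property (P1) of \cite{EL}. For $k=0$
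it follows from the Descartes equation \cite[Lemma 3.1]{GLMWY}. Rickards
and Stange \cite{RS} likewise use a quadratic equation to restrict the
downward steps in Eisenstein packings. For $k>0$ the equation does not in
general imply this inequality. Finally, Whitehead \cite{Wh} views $\sA$ as
a Kac--Moody Weyl group and root quadruples as antidominant vectors, so
that their minimality can also be deduced from the theory of the Tits cone
\cite[Proposition 3.12]{Kac}. That route requires the relation between
positive roots and word length, and it does not bound the exceptional
quadruples. The proofs in \S2 quote no results.

In \S3 we count root quadruples by class numbers, recovering
\cite[Theorem 4.1]{EL}. In \S4 we prove the restrictions modulo $12$ of
\cite[Theorems 5.1 and 5.2]{EL}, which were obtained there by enumerating
$212$ and $278$ solutions of a congruence. We do not revisit the two
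analytic estimates of \cite{EL}, for the number of solutions of bounded
height and for the size of the class numbers.

\section{Reduction Theory}

\subsection{Apollonian Group and Reduction Algorithm}

For $\bv=(v_1,v_2,v_3,v_4)\in\zz^4$ put
\[
L(\bv)=\sum_i v_i,\qquad H(\bv)^2=\sum_i v_i^2,\qquad
|\bv|=\sum_i|v_i|,\qquad s_i(\bv)=\sum_{j\ne i}v_j .
\]
Thus $\QD=2H^2-L^2$. The group $\sA$ is generated by the involutions
$\bS_1,\dots,\bS_4$, where $\bS_i$ replaces $v_i$ by $2s_i-v_i$ and keeps
the other coordinates. We write $\sA[\bv]$ for the orbit of $\bv$. The
group preserves $\QD$, because $\QD$ is symmetric and
\begin{equation}\label{square}
\QD(a,b,c,d)=(a+b+c-d)^2-4(ab+ac+bc).
\end{equation}
Since $(2s_i-v_i)^2-v_i^2=4s_i(s_i-v_i)$, we have
\begin{equation}\label{test}
|\bS_i\bv|<|\bv|\quad\Longleftrightarrow\quad s_i(s_i-v_i)<0 .
\end{equation}

The {\em reduction algorithm} applies a generator that lowers $|\bv|$, for
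as long as there is one. A quadruple for which there is none is
{\em reduced}. Our results hold whichever generator is chosen at each
step. In \cite{EL} the coordinates are sorted before each step. This only
relabels the generators, so that $\bS_4$ there is the one that changes the
largest coordinate.

\begin{theorem}\label{thm:types}
The reduction algorithm halts on every integer input. Let $\bv$ be a
nonzero integer quadruple with $L(\bv)\ge0$, whose coordinates in
increasing order are $a\le b\le c\le d$. If $\bv$ is reduced, then it
satisfies exactly one of the conditions
\[
\text{\rm (i)}\quad a+b+c\ge d>0,\qquad\qquad
\text{\rm (ii)}\quad a+b+c\le0<d .
\]
Conversely, {\rm (i)} implies that $\bv$ is reduced.
\end{theorem}

\begin{proof}
The algorithm halts because $|\bv|$ is a nonnegative integer. The
hypotheses on $\bv$ give $d>0$. Put $s=a+b+c$. If $\bv$ is reduced, then
$s(s-d)\ge0$ by \eqref{test}, so $s\ge d$ or $s\le0$. Conversely, (i)
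gives $s_i\ge s\ge d\ge v_i$ and $s_i>0$ for every $i$, so $\bv$ is reduced
by \eqref{test}.
\end{proof}

Following \cite{EL}, we call such a reduced $\bv$ a {\em root quadruple}
in case (i) and an {\em exceptional quadruple} in case (ii). A reduced
$\bv$ with $L(\bv)<0$ is given the same type as $-\bv$. Negation commutes
with $\sA$ and preserves $|\bv|$, so it is enough to study reduced
quadruples with $L\ge0$.

\subsection{Root Quadruples}

Call the step from $\bx$ to $\bS_i\bx$ an {\em ascent} if $s_i(\bx)>x_i$
and a {\em descent} if $s_i(\bx)<x_i$. An ascent raises $x_i$, a descent
lowers it, and any other step fixes $\bx$. The reverse of an ascent is a
descent. We compare quadruples coordinate by coordinate.

\begin{theorem}\label{thm:unique}
Let $\br$ be a root quadruple with $L(\br)>0$, and let $\bx\in\sA[\br]$.

(1) The quadruple $\bx$ can be reached from $\br$ by ascents. In
particular $\bx\ge\br$ and $L(\bx)>0$.

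(2) If $\bx\ne\br$, then exactly one generator lowers $|\bx|$, and the
coordinate it changes is strictly larger than the other three. Hence $\br$
is the only reduced quadruple in its orbit, and the algorithm reaches it
by changing the largest coordinate at every step.
\end{theorem}

\begin{proof}
Let $a\le b\le c\le d$ be the coordinates of $\br$, and let $U$ be the set
of quadruples reachable from $\br$ by zero or more ascents. Take
$\bx\in U$. Since $\bx\ge\br$, any two coordinates of $\bx$ have sum at
least $a+b\ge d-c\ge0$. So a descent from $\bx$ in position $i$ requires
\[
x_i>s_i(\bx)\ge x_j\qquad\text{for all } j\ne i,
\]
and there is at most one descent from $\bx$. If $\bx=\br$ there is none,
since $s_i(\br)\ge a+b+c\ge d$. If $\bx\ne\br$, it is the reverse of the
last ascent used to reach $\bx$, so it leads into $U$. Ascents lead into
$U$ by definition. Thus every generator preserves $U$, and $U=\sA[\br]$.
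This proves (1).

Moreover $s_i(\bx)\ge a+b+c>0$, so by \eqref{test} the steps that lower
$|\bx|$ are precisely the descents. This proves (2).
\end{proof}

To describe the root quadruples with a given smallest coordinate, we use
the substitution of \cite[\S4]{GLMWY} (see also \cite[\S4]{EL} and
\cite[\S3]{Ri}):
\begin{equation}\label{sub}
A=a+b,\qquad B=a+b+c-d,\qquad C=a+c .
\end{equation}
If $\QD(a,b,c,d)=k$, then \eqref{square} reads
\begin{equation}\label{disc}
B^2-4AC=k-4a^2 ,
\end{equation}
and directly from \eqref{sub},
\begin{equation}\label{cone}
b\le c\le d\le a+b+c\quad\Longleftrightarrow\quad 0\le B\le A\le C .
\end{equation}
By an {\em ordered} root quadruple we mean a root quadruple $(a,b,c,d)$
with $a\le b\le c\le d$ and $L>0$.

\begin{theorem}\label{thm:bounds}
(1) An ordered root quadruple with $\QD=k$ has $b\ge|a|$. If $k>0$ then
$a<0$, and if $k\le0$ then $a\le\sqrt{|k|/8}$.

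(2) For fixed $k$ and $a$ there are finitely many ordered root quadruples,
unless $(k,a)=(4l^2,-l)$ with $l\ge0$. In that case they consist of the
family $(-l,l,c,c)$, $c\ge\max(l,1)$, and finitely many others.
\end{theorem}

\begin{proof}
By \eqref{disc} and \eqref{cone},
\begin{equation}\label{three}
4a^2-k=4AC-B^2\ge3AC .
\end{equation}

(1) We have $b\ge a$ and $a+b=A\ge0$, so $b\ge|a|$. If $a\ge0$, then
$C\ge A\ge2a$, and \eqref{three} gives $k\le-8a^2$. Both assertions about
$a$ follow.

(2) If $A\ge1$, then \eqref{three} bounds $C$, hence also $A$ and $B$,
which leaves finitely many quadruples. If $A=0$ then $B=0$, so the
quadruple is $(-l,l,c,c)$ for some $l$, and $k=4l^2$. Such a quadruple is
an ordered root quadruple exactly when $l\ge0$ and $c\ge\max(l,1)$.
\end{proof}

\subsection{Exceptional Quadruples}

By Theorems \ref{thm:types} and \ref{thm:unique}, a nonzero orbit contains
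a root quadruple or an exceptional quadruple, but not both. In the second
case we call the orbit {\em exceptional}.

\begin{theorem}\label{thm:exc}
(1) The function $L$ takes both positive and negative values on every
exceptional orbit.

(2) An orbit may contain several exceptional quadruples.

(3) An exceptional quadruple $\bv$ with $\QD(\bv)=k$ satisfies
$H(\bv)^2\le k$. Hence there are none for $k\le0$, and finitely many for
each $k\ge1$.
\end{theorem}

\begin{proof}
Let $\bv$ be exceptional. We may assume $L=L(\bv)\ge0$. Condition (ii)
then says that the largest coordinate $d$ is positive and that
$0\le L\le d$.

(1) The four numbers $L(\bS_i\bv)=3L-4v_i$ have sum $8L\ge0$. One of them
is $3L-4d<0$, so another is positive.

(2) The quadruples $(-2,1,1,1)$ and $(-2,1,1,-1)$ are exchanged by
$\bS_4$, and both are reduced by \eqref{test}. By
Theorem~\ref{thm:unique} they are therefore exceptional.

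(3) Since $L^2\le d^2\le H^2$, we have $k=2H^2-L^2\ge H^2\ge1$.
\end{proof}

\paragraph{Remarks.}
(1) The bounds $a\le\sqrt{|k|/8}$ and $H^2\le k$ are attained by
$(t,t,t,t)$ and $(0,0,0,t)$ respectively, for every $t\ge1$. The
corresponding bounds in \cite{EL} are $\sqrt{|k|}$ and $2k^2$.

(2) For $k=0$ every nonzero orbit contains a root quadruple. If $L>0$ on
the orbit, the steps that lower $|\bx|$ are the descents, that is, the
steps that lower $L$. The algorithm then agrees with that of
\cite[\S3]{GLMWY}.

\medskip
The sharp bound settles the hyperbolic case by hand.

\begin{theorem}\label{thm:hyp}
For $k=4$ there are exactly two exceptional orbits up to permutation of
the coordinates, namely those of $(0,0,0,2)$ and $(-1,0,0,1)$. The
exceptional quadruples are the permutations of $(0,0,0,\pm2)$ and
$(-1,0,0,1)$. An orbit is exceptional if and only if one of its elements
has a zero coordinate.
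\end{theorem}

\begin{proof}
An exceptional quadruple with $L\ge0$ has $4+L^2=2H^2\le8$, so $(L,H^2)$
is $(0,2)$ or $(2,4)$. Up to order, the first gives $(-1,0,0,1)$, and the
second gives $(0,0,0,2)$ because $d\ge L$. Both satisfy (ii) and are
reduced by \eqref{test}. The negative of the first is a permutation of it,
and the negative of the second is its image under $\bS_4$. The two orbits
differ, even after permutation, because $\sA$ preserves the parity of each
coordinate.

It remains to show that no zero occurs in the orbit of an ordered root
quadruple. The root quadruple itself has $a<0<b$ by
Theorem~\ref{thm:bounds}. The rest of its orbit is reached by ascents, and
each ascent produces a coordinate $2s_i-x_i>s_i>0$.
\end{proof}

\section{Counting Integer Root Quadruples}

Let $N_{\text{root}}(k;-n)$ be the number of ordered root quadruples with
$\QD=k$ and $a=-n$. For $\Delta<0$, let $\widetilde{h}^{\pm}(\Delta)$ be
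the number of $GL(2,\zz)$-classes of positive definite integral forms
$AX^2+BXY+CY^2$, primitive or not, with $B^2-4AC=\Delta$. We use the
classical theorem of Lagrange and Gauss that each such class contains
exactly one form with $0\le B\le A\le C$; see \cite[Chapter 2]{Bu}.

\begin{theorem}\label{thm:class}
Let $k$ and $n$ be integers with $n>0$.

(1) The substitution \eqref{sub} is a bijection from the ordered root
quadruples with $\QD=k$ and $a=-n$ to the integral forms of discriminant
$k-4n^2$ that satisfy $0\le B\le A\le C$.

(2) If $k<4n^2$, then
$N_{\text{\rm root}}(k;-n)=\widetilde{h}^{\pm}(k-4n^2)$.
\end{theorem}

\begin{proof}
For $a=-n$, the map $(b,c,d)\mapsto(A,B,C)$ is a bijection of $\zz^3$,
with inverse
\[
(b,c,d)=(n+A,\;n+C,\;n+A+C-B).
\]
Now (1) follows from \eqref{disc} and \eqref{cone}, since the remaining
conditions $a\le b$ and $d>0$ are implied by $d\ge b=n+A>0$. If $k<4n^2$,
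the forms in (1) have negative discriminant and $A\ge0$, so they are
positive definite. This gives (2).
\end{proof}

\paragraph{Remark.}
When $4$ divides $k$ the coefficient $B$ is even, and the statement is
\cite[Theorem 4.1]{EL}, with the same correspondence. Odd $k$ needs no
change in the argument. For example, when $k=n=1$ the form $X^2+XY+Y^2$
corresponds to $(-1,2,2,2)$.

\section{Congruence Conditions on Curvatures}

This section is independent of the reduction theory. By the curvatures of
an orbit we mean the coordinates of its elements. Congruence conditions
for $k=0$ were found in \cite[\S6]{GLMWY}, and Fuchs \cite{Fu} determined
them for all moduli. As in that work, we look at the primes $2$ and $3$
separately. Since $H^2\equiv L^2\pmod 2$, we have
\begin{equation}\label{mod4}
\QD\equiv L^2\equiv 0\text{ or }1\pmod 4 .
\end{equation}

\begin{theorem}\label{thm:cong}
(1) The curvatures of an integer orbit with $k=\pm4$ miss a residue class
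modulo $4$, and hence at least three classes modulo $12$.

(2) If $k=-4$, they miss exactly three classes modulo $12$.
\end{theorem}

\begin{proof}
(1) By \eqref{mod4}, $L$ is even on the orbit. The generator $\bS_i$ adds
$2(L-2v_i)$ to $v_i$, so each coordinate is constant modulo $4$. If the
four coordinates were distinct modulo $4$, we would have
$H^2\equiv6\pmod8$ and $L\equiv2\pmod4$. This gives $k\equiv8\pmod{16}$,
a contradiction.

(2) Let $\bv$ lie in the orbit. Its coordinates are not all even, since
$\QD(\bv/2)=-1$ would contradict \eqref{mod4}. As $L$ is even, two or four
of them are odd, so $H^2\equiv2$, $4$ or $6\pmod8$. Accordingly
$L^2=2H^2+4\equiv8$, $12$ or $0\pmod{16}$, and only the last is possible
for a square. So $H^2\equiv6\pmod8$, which means that two coordinates are
odd and the other two are $0$ and $2$ modulo $4$. With (1), exactly three
classes modulo $4$ occur.

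Now put $v_0=-L$ and work modulo $3$. The generator $\bS_i$ sends $v_i$ to
$2L-3v_i\equiv v_0$, and $v_0$ to $4v_i-3L\equiv v_i$. It thus acts as a
transposition, and $\sA$ realizes every permutation of the five residues
$v_0,\dots,v_4$. These have sum $0$, and their squares have sum
$H^2+L^2\equiv-k\equiv1$. So one or four of them are nonzero, and the zero
sum forces them to be $0,1,1,-1,-1$ in some order. Therefore each
coordinate takes all values modulo $3$ while staying constant modulo $4$,
and exactly nine classes modulo $12$ occur.
\end{proof}

\end{document}
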